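# Quantum Toroidal Algebras and One Marked Variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The aim of this note is an elementary proof of Neguț's theorem that the quantum toroidal algebra $U_{q,t}(\ddot{\mathfrak{sl}}_n)$ is isomorphic to the double shuffle algebra of the cyclic quiver, for all $n\ge 2$. The main tool is localization. After marking one variable and inverting one polynomial, the comparison map becomes triangular, and its diagonal blocks are the same map in fewer variables. Surjectivity and injectivity then follow from a single induction, with no pairing, basis or dimension count.

# Chapter I. Introduction

## 1.1 Overview

The **quantum toroidal algebra** $U=U_{q,t}(\ddot{\mathfrak{sl}}_n)$ is defined by generators and relations. The **shuffle algebra** $\mathcal S^+$, which goes back to Feigin and Odesskii (2001), consists of symmetric Laurent polynomials that vanish on certain subtori called wheels. A construction of Enriquez (2000) gives a homomorphism $\Upsilon$ from the positive half $U^+$ to $\mathcal S^+$. The first theorem of the thesis Neguț (2015) is the following.

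**Theorem I.1.** *For every $n\geq 2$, the map $\Upsilon:U^+\to\mathcal S^+$ is bijective. It extends to an isomorphism of Drinfeld doubles:*
$$U_{q,t}(\ddot{\mathfrak{sl}}_n)\ \cong\ \mathcal S$$

We prove all of this, including the injectivity, which the thesis quotes from elsewhere. We do not revisit the applications that the thesis builds on this theorem, namely those to $K$-theory modules, $R$-matrices and Pieri rules.

The proof in Neguț (2015, 2020) filters $\mathcal S^+$ by slopes and bounds the dimensions of the pieces. It then constructs explicit root elements, computes their coproducts and pairings, and identifies each slope subalgebra with a tensor product of quantum affine groups.

The simplest earlier proof that we know holds for all quivers. Its surjectivity half is in Neguț (2023), and its injectivity half is in Neguț, Sala and Schiffmann (2025). It uses a pairing defined by contour integrals, a residue analysis of that pairing, a basis of non-increasing words, and a reduction to finite-dimensional pieces. Neguț and Tsymbaliuk (2026) develop this duality between relations and wheels much further. For rational shuffle algebras, Muthiah and Weekes (2026) prove generation in degree one by means of Coulomb branches.

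Our argument uses only the Nullstellensatz and division by linear forms. In each degree, $\Upsilon$ is the alternating part of a map of modules over a ring of Laurent polynomials, so it can be studied locally. We proceed in three steps.

* We cover the torus by open sets $\{P_a\neq0\}$, one for each variable $z_a$. On such a set, the marked variable $z_a$ moves freely past the variables of other colors.
* We filter the source by the position of $a$ in a product of generators. We filter the target by restriction to the **strings** $z_a,\ q^{-2}z_a,\ q^{-4}z_a,\dots$
* At the $l$-th step of these filtrations, we find the original map with $l$ fewer variables, multiplied by exactly those linear factors which the wheel conditions and antisymmetry force.

Several ingredients are borrowed. Restricting to geometric progressions and collecting the forced linear factors is the technique of Feigin et al. (2009), which the thesis also uses. Progressions of a single color appear in Neguț (2023) and in Jindal and Neguț (2026). Tsvelikhovskiy (2019) treats the span of products of generators as an ideal and applies the Nullstellensatz, for a shuffle algebra without wheels. Our module of words is related to the permutohedral complexes of Kapranov, Schiffmann and Vasserot (2014). To our knowledge, the open cover and the filtration by one marked variable are new.

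The rest of this Chapter defines $U^+$. Chapter II defines $\mathcal S^+$ and translates the problem into commutative algebra, and Chapter III contains the proof. Three routine verifications are stated as Exercises, and are proved in full in Chapter IV.

## 1.2 Basic notions on quantum toroidal algebras

Fix $n\geq2$ and let $\mathbb F=\mathbb Q(q,t)$. A **color** is a residue modulo $n$, and Kronecker symbols of colors are taken modulo $n$. Set:
$$\lambda_+(z,w)=w-qtz,\qquad\qquad \lambda_-(z,w)=tw-qz$$
so that $\lambda_\pm(z,w)$ vanishes exactly when $w=qt^{\pm1}z$. For colors $i,j$, set:
$$\omega_{ij}(z,w)\ =\ (z-q^2w)^{\delta^i_j}\ \lambda_+(z,w)^{\delta_j^{i+1}}\ \lambda_-(z,w)^{\delta_j^{i-1}}\tag{1.1}$$

The algebra $U^+$ is generated by the coefficients of the series $e_i(z)=\sum_{d\in\mathbb Z}e_{i,d}z^{-d}$. They satisfy the **quadratic relations**:
$$\omega_{ji}(w,z)\,e_i(z)e_j(w)\ =\ (-1)^{\delta^i_j}\,\omega_{ij}(z,w)\,e_j(w)e_i(z)\tag{1.2}$$
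and, for each sign and $j=i\pm1$, the **Serre relations**:
$$\begin{aligned}\operatorname{Sym}_{z_1,z_2}\Big[\ &\beta(z_1)\beta(z_2)\,e_i(z_1)e_i(z_2)e_j(w)+(q+q^{-1})\,\beta(z_1)\alpha(z_2)\,e_i(z_1)e_j(w)e_i(z_2)\\&+\alpha(z_1)\alpha(z_2)\,e_j(w)e_i(z_1)e_i(z_2)\ \Big]=0\end{aligned}\tag{1.3}$$
Here $\alpha(z)=\omega_{ij}(z,w)/\lambda_\pm(z,w)$ and $\beta(z)=\omega_{ji}(w,z)/\lambda_\mp(w,z)$.

*Remark I.2.* For $n\geq3$ we have $\alpha=\beta=1$, and (1.3) is the Serre relation of the thesis. For $n=2$ we have $\alpha(z)=\lambda_\mp(z,w)$ and $\beta(z)=\lambda_\pm(w,z)$, so the two signs give two relations. They are the cubic relations of Feigin, Jimbo, Miwa and Mukhin (2016, Lemma 2.1) with $(q_1,q_2,q_3)=(qt,q^{-2},q/t)$, which those authors show to be equivalent to the usual quartic Serre relation. The thesis prints the form $\alpha=\beta=1$ for all $n$. At $n=2$ that form fails in the shuffle algebra, so it must be read as (1.3). The surjectivity of $\Upsilon$ does not depend on this point.

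# Chapter II. Shuffle Algebras and Words

## 2.1 The shuffle product and the wheel conditions

Let $A$ be a finite set whose elements are colored. We write:
$$R_A=\mathbb F[z_b^{\pm1}]_{b\in A},\qquad\qquad G_A=\{\text{permutations of }A\text{ that preserve colors}\}$$
For distinct $b,c\in A$ of colors $i,j$, put $\omega_{bc}=\omega_{ij}(z_b,z_c)$ and $\varepsilon_{bc}=\delta^i_j$.

Take one set $A$ for each vector of color multiplicities in $\mathbb N^n$. Then $\bigoplus_A R_A^{G_A}$ is an associative algebra under the **shuffle product**:
$$f*g\ =\ \frac1{|G_B|\,|G_C|}\operatorname{Sym}\left[f(z_B)\,g(z_C)\prod_{b\in B,\ c\in C}\frac{\omega_{bc}}{(z_b-z_c)^{\varepsilon_{bc}}}\right]\tag{2.1}$$
where $\operatorname{Sym}$ is the sum over $G_{B\sqcup C}$. The simple poles cancel in this sum.

Given distinct $b',b\in A$ of color $i$ and $c\in A$ of color $i\pm1$, the corresponding **wheel** is the subtorus:
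$$z_{b'}=q^2z_b,\qquad\qquad z_c=qt^{\pm1}z_b\tag{2.2}$$
Let $V_A\subset R_A$ be the ideal of Laurent polynomials that vanish on all wheels. The **shuffle algebra** is:
$$\mathcal S^+=\bigoplus_A\mathcal S_A^+,\qquad\qquad \mathcal S^+_A=V_A^{G_A}$$
The map $\Upsilon$ sends $e_{i,d}$ to $z^d$, where $z$ is a single variable of color $i$. The following Exercise matches these conventions with those of the thesis.

**Exercise II.1.** Let $[x]=x^{1/2}-x^{-1/2}$. For $z,w$ of colors $i,j$, the kernel of Neguț (2015) satisfies:
$$\zeta\Big(\frac zw\Big):=\frac{\big[\frac w{qtz}\big]^{\delta_j^{i+1}}\big[\frac{tw}{qz}\big]^{\delta_j^{i-1}}}{\big[\frac wz\big]^{\delta_j^i}\big[\frac w{q^2z}\big]^{\delta^i_j}}\ =\ s(z,w)\cdot\frac{\omega_{ij}(z,w)}{(z-w)^{\delta^i_j}}$$
where $s$ is symmetric in the two colored variables. Multiplication by $\prod_{\{b,c\}\subset A}s(z_b,z_c)$ identifies $\mathcal S^+$ with the shuffle algebra of the thesis, and (1.2) is its quadratic relation with denominators cleared.

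## 2.2 The module of words

A **word** is an ordering $\sigma=b_1\dots b_N$ of the set $A$. Let $M_A$ be the $R_A$-module generated by symbols $[\sigma]$, one for each word, modulo two kinds of relations. The first kind is:
$$\omega_{cb}\,[\dots bc\dots]\ =\ \omega_{bc}\,[\dots cb\dots]\tag{2.3}$$
The second kind is imposed for $b,b'$ of color $i$ and $c$ of color $i\pm1$. It says that:
$$\beta(z_b)\beta(z_{b'})[\dots bb'c\dots]+(q+q^{-1})\beta(z_b)\alpha(z_{b'})[\dots bcb'\dots]+\alpha(z_b)\alpha(z_{b'})[\dots cbb'\dots]\tag{2.4}$$
is unchanged by $b\leftrightarrow b'$. Here $\alpha,\beta$ are as in (1.3) with $w=z_c$. Within each relation, the dots stand for the same letters in all terms. The group $G_A$ acts on $M_A$ by permuting variables and letters simultaneously.

**Exercise II.2.** There is a $G_A$-equivariant, $R_A$-linear map:
$$\pi:M_A\longrightarrow V_A,\qquad\qquad\pi[b_1\dots b_N]=\prod_{r<s}\omega_{b_rb_s}$$

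For a subgroup $H\subset G_A$, we use the projector:
$$\operatorname{Alt}_H=\frac1{|H|}\sum_{h\in H}\operatorname{sgn}(h)\,h$$
Elements in its image are called $H$-**alternating**. The superscript "alt" on a $G_A$-module denotes its $G_A$-alternating part. Fix a total order on $A$, and let $\Delta_A=\prod_{b<c}(z_b-z_c)^{\varepsilon_{bc}}$. Let $U_A^+$ be the graded piece of $U^+$ with the same color multiplicities as $A$.

**Exercise II.3.** The map $\Upsilon$ is well defined, and there is a linear isomorphism $p:M_A^{\rm alt}\to U^+_A$ such that:
$$\Delta_A\cdot\Upsilon(p(x))\ =\ |G_A|\cdot\pi(x)$$
Moreover, $\Delta_A\cdot\mathcal S_A^+=V_A^{\rm alt}$.

The first assertion of Theorem I.1 is therefore equivalent to the following.

**Proposition II.4.** *For every $A$, the map $\pi:M_A^{\rm alt}\to V_A^{\rm alt}$ is bijective.*

# Chapter III. Marked Variables and Strings

## 3.1 An open cover of the torus

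We prove Proposition II.4 by induction on $|A|$. If $A$ is empty, both sides are $\mathbb F$. From now on, $A$ is nonempty and the Proposition is assumed for all smaller sets. For $a\in A$, let:
$$P_a\ =\prod_{c\,\in A,\ \ \text{color } c\,\neq\,\text{color } a}\omega_{ac}$$

**Lemma III.1.** *The elements $\{P_a\}_{a\in A}$ generate the unit ideal of $R_A$.*

*Proof.* If not, they have a common zero in $(\overline{\mathbb F}^{\times})^A$ by the Nullstellensatz. At this point, for every $a$ there is some $c$ with $z_c=qt^{\pm1}z_a$. Since $A$ is finite, iterating $a\mapsto c$ leads to a cycle. Going around it gives $q^mt^{m'}=1$ with $m>0$, which is false. $\square$

Now **mark** an element $a\in A$, of color $i$, and let $H\subset G_A$ be its stabilizer. Since $P_a$ is $H$-invariant, $H$ acts on the localizations:
$$R=R_A[P_a^{-1}],\qquad M=M_A[P_a^{-1}],\qquad V=V_A[P_a^{-1}]$$

**Proposition III.2.** *The map $\pi:\operatorname{Alt}_H(M)\to\operatorname{Alt}_H(V)$ is bijective.*

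This completes the induction step. Indeed, let $f\in V_A^{\rm alt}$. For each $a$, Proposition III.2 shows that some $P_a^mf$ lies in the ideal $\pi(M_A)$. By Lemma III.1 we have $f=\pi(x)$ for some $x\in M_A$, and then $f=\pi(\operatorname{Alt}_{G_A}x)$. Similarly, if $x\in M_A^{\rm alt}$ and $\pi(x)=0$, then $x$ is killed by a power of each $P_a$, and so $x=0$.

## 3.2 Restriction to strings

List the elements of color $i$ as $a=a_1,a_2,\dots,a_k$, and write $y=z_a$. For $1\leq l\leq k$, let:
$$B_l=A\setminus\{a_1,\dots,a_l\},\qquad\qquad T_l=R_{B_l}[y^{\pm1},P_a^{-1}]\ \subset\ R$$
**Restriction to the string** of length $l$ is the $T_l$-algebra homomorphism:
$$\rho_l:R\longrightarrow T_l,\qquad\qquad z_{a_s}\mapsto q^{2-2s}y\quad\text{for }1\leq s\leq l$$
Its kernel is generated by $\omega_{a_sa_{s+1}}=z_{a_s}-q^2z_{a_{s+1}}$ for $s<l$. In particular, $\rho_1$ is the identity. By (1.1), we have:
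$$\rho_l\Big(\prod_{s\leq l}\ \prod_{b\in B_l}\omega_{a_sb}\Big)\ =\ (\text{nonzero constant})\cdot P_a\cdot D_l\tag{3.1}$$
where:
$$D_l\ =\ \prod_{s=1}^l\ \prod_{\substack{b\in B_l\\ \text{of color }i}}\big(z_b-q^{-2s}y\big)\ \cdot\ \prod_{\pm}\ \prod_{s=2}^l\ \prod_{\substack{c\in B_l\\\text{of color }i\pm1}}\big(z_c-q^{3-2s}t^{\pm1}y\big)\tag{3.2}$$

The element $P_a$ is a polynomial in $y$ whose coefficients are $G_{B_l}$-invariant. We may therefore adjoin $y^{\pm1}$ and $P_a^{-1}$ to the induction hypothesis for $B_l$. This gives a bijection:
$$\pi:\ N_l:=M_{B_l}^{\rm alt}[y^{\pm1},P_a^{-1}]\ \xrightarrow{\ \sim\ }\ W_l:=V_{B_l}^{\rm alt}[y^{\pm1},P_a^{-1}]\tag{3.3}$$

Let $M_{\leq l}\subset M$ be the $R$-submodule generated by the words in which $a$ is among the first $l$ letters. These submodules are $H$-stable, and:
$$0=M_{\leq0}\subset M_{\leq1}\subset\dots\subset M_{\leq|A|}=M$$
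Writing $a_l\dots a_1$ in front of each word on $B_l$ respects the relations (2.3) and (2.4). It thus defines a $T_l$-linear map $u\mapsto[a_l\dots a_1]\,u$ from $T_l\otimes_{R_{B_l}}M_{B_l}$ to $M_{\leq l}$. We set:
$$\theta_l:N_l\longrightarrow\operatorname{Alt}_H(M_{\leq l}),\qquad\qquad\theta_l(u)=\operatorname{Alt}_H\big([a_l\dots a_1]\,u\big)$$

**Lemma III.3.** *For $1\leq l\leq k$, the map $\rho_l\pi$ kills $M_{\leq l-1}$, and:*
$$\rho_l\,\pi\,\theta_l(u)\ =\ \gamma_l\cdot D_l\cdot\pi(u)\qquad\forall\ u\in N_l$$
*where $\gamma_l$ is the product of $P_a$, a power of $y$ and a nonzero constant.*

*Proof.* If $a_s$ precedes $a_{s+1}$ in a word $\sigma$, then $\omega_{a_sa_{s+1}}$ divides $\pi[\sigma]$. Hence $\rho_l\pi[\sigma]=0$ unless $a_l,\dots,a_1$ occur in $\sigma$ in this order. This forces $a$ into position at least $l$, which proves the first claim.

All words in $h([a_l\dots a_1]u)$ have $a$ in position exactly $l$. So this term survives $\rho_l\pi$ only if $h$ fixes $a_1,\dots,a_l$, that is, if $h\in G_{B_l}$. All such $h$ contribute equally, since $u$ is alternating. The contribution of the identity is $|H|^{-1}\pi(u)$, times (3.1), times:
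$$\prod_{l\geq s>s'\geq1}\rho_l(\omega_{a_sa_{s'}})\ =\prod_{l\geq s>s'\geq 1}\big(q^{2-2s}-q^{4-2s'}\big)\,y$$
No factor of this product is zero. $\square$

## 3.3 Division and surjectivity

**Lemma III.4.** *Let $f\in\operatorname{Alt}_H(V)$ and $1\leq l\leq k$. If $l<k$, assume that $\rho_{l+1}f=0$. Then:*
$$\rho_lf\ \in\ D_l\cdot W_l$$

*Proof.* After multiplying by a power of $P_a$, we may assume $f\in V_A$. The linear factors in (3.2) are pairwise non-proportional, and $\rho_lf$ vanishes on the zero set of each:

* On $z_b=q^{-2s}y$ with $s<l$, we have $z_b=z_{a_{s+1}}$. The transposition of $b$ and $a_{s+1}$ lies in $H$, and $f$ is $H$-alternating.
* On $z_b=q^{-2l}y$, the variable $z_b$ extends the string. Exchanging $b$ with $a_{l+1}$ reduces the vanishing to $\rho_{l+1}f=0$. If $l=k$, there is no such $b$.
* On $z_c=q^{3-2s}t^{\pm1}y$ with $s\geq2$, the variables lie on the wheel (2.2) with $b'=a_{s-1}$ and $b=a_s$.

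Hence $\rho_lf=D_l\cdot g$ for some $g\in R_{B_l}[y^{\pm1}]$. Since $D_l$ is $G_{B_l}$-invariant, $g$ is $G_{B_l}$-alternating. Now restrict to any wheel in the variables of $B_l$, keeping $y$ free. Then $\rho_lf$ becomes zero, but $D_l$ does not, because each of its factors involves $y$. So $g$ vanishes on this wheel, and $g\in W_l$. $\square$

*Proof of surjectivity in Proposition III.2.* Let $f\in\operatorname{Alt}_H(V)$ satisfy the assumption of Lemma III.4 for some $l$. By that Lemma and (3.3), there is $u\in N_l$ with $\rho_lf=\gamma_lD_l\,\pi(u)$. By Lemma III.3, the element:
$$f-\pi\theta_l(u)\ \in\ \operatorname{Alt}_H(V)$$
is killed by $\rho_l$. Starting from an arbitrary $f$, we perform this subtraction for $l=k,k-1,\dots,1$ in turn. What remains is killed by $\rho_1=\mathrm{id}$, so it is zero. $\square$

This argument used only the surjectivity of (3.3). It therefore already proves, by itself, that $\mathcal S^+$ is generated by its elements in one variable.

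## 3.4 Straightening and injectivity

**Lemma III.5.** *For $1\leq l\leq|A|$, we have:*
$$\operatorname{Alt}_H(M_{\leq l})\ =\ \operatorname{Alt}_H(M_{\leq l-1})+\operatorname{Im}\theta_l$$
*where the last summand is omitted if $l>k$.*

*Proof.* Call $x\in M$ **negligible** if $\operatorname{Alt}_H(gx)\in M_{\leq l-1}$ for all $g\in R$. Negligible elements form an $R$-submodule containing $M_{\leq l-1}$. Consider the words with $a$ in position $l$, written as:
$$\sigma\ =\ b_l\dots b_2\,b_1\dots\qquad\text{with }\ b_1=a$$
Let $I_\sigma\subset R$ be the ideal of those $g$ for which $g[\sigma]$ is negligible. We prove the following for $1\leq m\leq l$, by induction on $m$ and for all such $\sigma$ at once:

1. If one of $b_1,\dots,b_m$ has color different from $i$, then $I_\sigma=R$.
2. Otherwise, $z_{b_{s-1}}-q^2z_{b_s}\in I_\sigma$ for $2\leq s\leq m$.

There is nothing to prove for $m=1$. For $m=2$, relation (2.3) gives:
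$$\omega_{ab_2}[\dots b_2\,a\dots]\ =\ \omega_{b_2a}[\dots a\,b_2\dots]\ \in\ M_{\leq l-1}$$
so $\omega_{ab_2}\in I_\sigma$. If $b_2$ has color $i$, this is statement 2. If not, then $\omega_{ab_2}$ divides $P_a$ and is a unit, which gives statement 1.

Let $m\geq3$. By induction, we may assume that $b_1,\dots,b_{m-1}$ have color $i$. Write $c=b_m$, $b=b_{m-1}$ and $b'=b_{m-2}$, so that $\sigma=\dots cbb'\dots$ and $b,c\neq a$. The induction hypothesis gives:
$$\omega_{b'b}\ =\ z_{b'}-q^2z_b\ \in\ I_\sigma\tag{3.4}$$

*Suppose that $c$ has color $i$.* We must show that $x=\omega_{bc}[\sigma]$ is negligible. Relation (2.3) says that $x$ is fixed by the transposition $\tau=(b\ c)\in H$. Hence $\operatorname{Alt}_H(g_0x)=0$ whenever $g_0\in R$ is $\tau$-invariant. Any $g\in R$ can be written as:
$$g=g_0+g_1\,\omega_{b'b},\qquad\text{where}\qquad g_1=\frac{g-\tau g}{q^2(z_c-z_b)}\in R$$
and then both $g_1$ and $g_0$ are $\tau$-invariant. The element $g_1\omega_{b'b}\,x$ is negligible by (3.4). So $\operatorname{Alt}_H(gx)\in M_{\leq l-1}$, as required.

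*Suppose that $c$ has color $j\neq i$.* We must show that $I_\sigma=R$. Consider the four words obtained from $\sigma$ by rearranging $cbb'$ so that $c$ is not the first of the three. In each of them, either $a$ has moved to the left, or $a$ has stayed in place and $c$ is closer to it on its left. So all four are negligible, by $M_{\leq l-1}$ being negligible or by statement 1 for $m-1$.

If $j\neq i\pm1$, then (2.3) reads $[\sigma]=[\dots bcb'\dots]$, and we are done. If $j=i\pm1$, then relation (2.4) shows that:
$$\alpha(z_b)\alpha(z_{b'})\Big([\dots cbb'\dots]-[\dots cb'b\dots]\Big)$$
is negligible. Multiply this by $\omega_{bb'}$. We have $\omega_{bb'}[\dots cb'b\dots]=\omega_{b'b}[\sigma]$ by (2.3), and this is negligible by (3.4). Therefore $\alpha(z_b)\alpha(z_{b'})\,\omega_{bb'}\in I_\sigma$. Modulo (3.4), the factor $\omega_{bb'}$ equals the unit $(1-q^4)z_b$, and so:
$$\alpha(z_b)\,\alpha(q^2z_b)\ \in\ I_\sigma$$
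If $n\geq3$, this element is $1$. If $n=2$, both signs are available, so $I_\sigma$ contains:
$$\Big(\frac{z_c}{z_b}-qt\Big)\Big(\frac{z_c}{z_b}-q^3t\Big)\qquad\text{and}\qquad\Big(\frac{z_c}{z_b}-\frac qt\Big)\Big(\frac{z_c}{z_b}-\frac{q^3}t\Big)$$
These are coprime polynomials in $z_c/z_b$, so again $I_\sigma=R$. This completes the induction on $m$.

Now take $m=l$. Modulo $\operatorname{Alt}_H(M_{\leq l-1})$, the space $\operatorname{Alt}_H(M_{\leq l})$ is spanned by the elements $\operatorname{Alt}_H(g[\sigma])$ with $g\in R$ and $a$ in position $l$. By statement 1, we may assume that the first $l$ letters of $\sigma$ have color $i$, which requires $l\leq k$. Acting by $H$, we may further assume that $\sigma=a_l\dots a_1\sigma'$. Statement 2 then says that $\operatorname{Ker}\rho_l\subset I_\sigma$, so we may replace $g$ by $\rho_l(g)\in T_l$. Since $G_{B_l}\subset H$, we obtain:
$$\operatorname{Alt}_H\big(\rho_l(g)[\sigma]\big)\ =\ \theta_l(u)\qquad\text{for}\qquad u=\operatorname{Alt}_{G_{B_l}}\big(\rho_l(g)[\sigma']\big)\in N_l\qquad\square$$

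*Proof of injectivity in Proposition III.2.* Suppose that $x\in\operatorname{Alt}_H(M_{\leq l})$ and $\pi(x)=0$. It is enough to show that $x\in\operatorname{Alt}_H(M_{\leq l-1})$. If $l>k$, this is Lemma III.5. If $l\leq k$, that Lemma gives $x=x'+\theta_l(u)$ with $x'\in\operatorname{Alt}_H(M_{\leq l-1})$. Applying $\rho_l\pi$ and using Lemma III.3, we get:
$$\gamma_l\cdot D_l\cdot\pi(u)=0$$
in the domain $T_l$. Hence $\pi(u)=0$, and $u=0$ by (3.3). $\square$

This proves Proposition III.2, and with it Proposition II.4.

## 3.5 Passing to the doubles

We recall the objects in the second assertion of Theorem I.1, as defined in Neguț (2015). Let $U^-=(U^+)^{\rm op}$ and $\mathcal S^-=(\mathcal S^+)^{\rm op}$. Consider the commutative ring:
$$\mathcal C=\mathbb F[\varphi^\pm_{i,d}]_{i\in\mathbb Z/n,\ d\geq0}\ \big/\ (\varphi^+_{i,0}\varphi^-_{i,0}-1),\qquad\qquad\varphi_i^\pm(z)=\sum_{d\geq0}\varphi^\pm_{i,d}z^{\mp d}$$
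The algebra $U$ is generated by $U^-$, $\mathcal C$ and $U^+$. With $e_i^\pm(z)$ denoting the currents of $U^\pm$ and $\varphi$ denoting either $\varphi^+$ or $\varphi^-$, its remaining relations are:
$$\varphi_j(w)\,e^\pm_i(z)=e_i^\pm(z)\,\varphi_j(w)\left(\frac{\zeta(w/z)}{\zeta(z/w)}\right)^{\pm1},\qquad[e_i^+(z),e_j^-(w)]=\delta^i_j\,\delta\Big(\frac zw\Big)\frac{\varphi_i^+(z)-\varphi_i^-(w)}{q-q^{-1}}\tag{3.5}$$

The algebra $\mathcal S$ is the Drinfeld double of the bialgebras obtained by adjoining $\varphi^\pm$ to $\mathcal S^\pm$, taken modulo $\varphi^+_{i,0}\varphi^-_{i,0}=1$. Thus $\mathcal S=\mathcal S^-\otimes\mathcal C\otimes\mathcal S^+$ as a vector space. We rescale $\Upsilon$ so that it sends $e^\pm_{i,d}$ to $z^d/(q^{-1}-q)\in\mathcal S^\pm$, which does not affect bijectivity. On the generators of $U$ and on their images in $\mathcal S$, the coproducts and the pairings are then given by the same formulas. The series $\varphi_i^\pm(z)$ are group-like, and:
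$$\Delta e_i^+(z)=\varphi^+_i(z)\otimes e_i^+(z)+e_i^+(z)\otimes1,\qquad\Delta e_i^-(z)=1\otimes e_i^-(z)+e_i^-(z)\otimes\varphi_i^-(z)$$
$$\langle\varphi_i^-(z),\varphi_j^+(w)\rangle=\frac{\zeta(w/z)}{\zeta(z/w)},\qquad\qquad\langle e^-_{i,d},e^+_{j,d'}\rangle=\frac{\delta^i_j\,\delta^0_{d+d'}}{q^{-1}-q}$$

*Proof of Theorem I.1.* Proposition II.4 and Exercise II.3 give $U^+\cong\mathcal S^+$, and hence also $U^-\cong\mathcal S^-$.

The relations (3.5) hold in $\mathcal S$. For the pairs $(\varphi^+,e^+)$ and $(\varphi^-,e^-)$, they are part of the definition of the two halves. For the pairs $(x,x')=(\varphi^-,e^+)$, $(e^-,\varphi^+)$ and $(e^-,e^+)$, they result from substituting the formulas above into the defining relation of the double:
$$\langle x_1,x'_1\rangle\,x_2\,x'_2\ =\ x'_1\,x_1\,\langle x_2,x'_2\rangle$$
So $\Upsilon$ extends to a homomorphism $U\to\mathcal S$. Consider:
$$U^-\otimes\mathcal C\otimes U^+\ \xrightarrow{\ \text{multiplication}\ }\ U\ \xrightarrow{\ \Upsilon\ }\ \mathcal S=\mathcal S^-\otimes\mathcal C\otimes\mathcal S^+$$
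The first map is onto by (3.5), and the composition is bijective. Hence both maps are bijective. In particular, $U^\pm$ are the subalgebras of $U$ generated by the $e^\pm_{i,d}$. The coproducts and the bialgebra pairings are determined by their values on generators, so $\Upsilon$ preserves them. $\square$

# Chapter IV. Proofs of the Exercises

*Proof of Exercise II.1.* Expanding the quantum numbers gives:
$$\Big[\frac w{qtz}\Big]=\frac{\lambda_+(z,w)}{\sqrt{qtzw}},\qquad\Big[\frac{tw}{qz}\Big]=\frac{\lambda_-(z,w)}{\sqrt{qtzw}},\qquad\Big[\frac wz\Big]\Big[\frac w{q^2z}\Big]=\frac{(w-z)(w-q^2z)}{qzw}$$
Therefore:
$$s(z,w)=\frac{-qzw}{(z-q^2w)(w-q^2z)}\quad\text{if }i=j,\qquad\qquad s(z,w)=(qtzw)^{-\frac12(\delta_j^{i+1}+\delta_j^{i-1})}\quad\text{if }i\neq j$$
Since $s$ is symmetric, $\prod_{\{b,c\}}s(z_b,z_c)$ can be moved inside the symmetrization in (2.1). There it turns our kernel into $\zeta$.

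This product equals a monomial divided by $\prod(qz_b-q^{-1}z_c)$, taken over all $b\neq c$ of equal color. That is the denominator prescribed in the thesis, whose numerators must vanish at $(z_b,z_c,z_{b'})\propto(q^{-1},t^{\pm1},q)$, which is (2.2). The monomial may involve square roots, which the thesis treats as formal symbols and leaves implicit.

Finally, cancelling $s$ and clearing $z-w$ in the relation $e_i(z)e_j(w)\zeta(w/z)=e_j(w)e_i(z)\zeta(z/w)$ gives (1.2). $\square$

*Proof of Exercise II.2.* In any relation, the factors of $\pi$ that involve an undisplayed letter are common to all terms, so we may ignore them. Both sides of (2.3) then map to $\omega_{bc}\omega_{cb}$.

For (2.4), write $z_1=z_b$, $z_2=z_{b'}$ and $w=z_c$. Put $u_r=\lambda_\pm(z_r,w)$ and $v_r=\lambda_\mp(w,z_r)$. For either sign, direct expansion gives:
$$u_1u_2+(q+q^{-1})\,u_1v_2+v_1v_2\ =\ (q^{-1}-q)\,t\,w\,(z_2-q^2z_1)$$
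So the expression (2.4) maps to:
$$\alpha(z_1)\alpha(z_2)\beta(z_1)\beta(z_2)\cdot(q^{-1}-q)\,t\,w\,(z_1-q^2z_2)(z_2-q^2z_1)$$
This is symmetric in $z_1,z_2$. Thus $\pi$ is well defined, and it is clearly equivariant.

On the wheel (2.2) we have $\omega_{b'b}=\omega_{bc}=\omega_{cb'}=0$. Every word has $b'$ before $b$, or $b$ before $c$, or $c$ before $b'$. Hence $\pi[\sigma]\in V_A$. $\square$

*Proof of Exercise II.3.* Write $M_A=F/K$, where $F$ is the free $R_A$-module on the words. For a word $\sigma=b_1\dots b_N$ with colors $i_1,\dots,i_N$, define a sign by:
$$\prod_{r<s}(z_{b_r}-z_{b_s})^{\varepsilon_{b_rb_s}}=\operatorname{sgn}(\sigma)\,\Delta_A$$
Define a linear map from $F$ to the free algebra on the symbols $e_{i,d}$ by:
$$p\big(z_{b_1}^{d_1}\cdots z_{b_N}^{d_N}\,[\sigma]\big)\ =\ \operatorname{sgn}(\sigma)\,e_{i_1,d_1}\cdots e_{i_N,d_N}$$
Then $p\circ g=\operatorname{sgn}(g)\,p$ for all $g\in G_A$. The group $G_A$ permutes the displayed $\mathbb F$-basis of $F$ freely, and its orbits correspond to the monomials in the $e_{i,d}$ with the color multiplicities of $A$. So $p$ identifies $F^{\rm alt}$ with this graded piece of the free algebra.

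Multiply one of the relations (2.3) or (2.4) by a Laurent monomial and apply $p$. Up to sign, the result is a coefficient of (1.2) or (1.3), multiplied on both sides by monomials in the generators. Every such product of the given degree arises in this way. Hence $p(K^{\rm alt})=p(K)$ is the corresponding piece of the defining ideal of $U^+$, and:
$$M_A^{\rm alt}\ =\ F^{\rm alt}/K^{\rm alt}\ \cong\ U_A^+$$

Regard $\Upsilon$ first as a map on the free algebra. Iterating (2.1) gives $\Upsilon(p(x))=\operatorname{Sym}[\pi(x)/\Delta_A]$ for all $x\in F$. This vanishes for $x\in K$ by Exercise II.2, so $\Upsilon$ descends to $U^+$. For alternating $x$, it equals $|G_A|\,\pi(x)/\Delta_A$.

Finally, the alternating Laurent polynomials are exactly the products of $\Delta_A$ with symmetric ones. Each wheel is irreducible, and $\Delta_A$ does not vanish identically on it. Therefore $V_A^{\rm alt}=\Delta_A\cdot\mathcal S_A^+$. $\square$

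# Bibliography

Enriquez, B. (2000), On correlation functions of Drinfeld currents and shuffle algebras, *Transform. Groups*, 5, 111–120.

Feigin, B., K. Hashizume, A. Hoshino, J. Shiraishi, and S. Yanagida (2009), A commutative algebra on degenerate $\mathbb{CP}^1$ and Macdonald polynomials, *J. Math. Phys.*, 50.

Feigin, B., M. Jimbo, T. Miwa, and E. Mukhin (2016), Branching rules for quantum toroidal $\mathfrak{gl}_n$, *Adv. Math.*, 300, arXiv:1309.2147.

Feigin, B., and A. Odesskii (2001), Quantized moduli spaces of the bundles on the elliptic curve and their applications, in *Integrable Structures of Exactly Solvable Two-Dimensional Models of Quantum Field Theory*, Kluwer.

Jindal, S., and A. Neguț (2026), $K$-theoretic Hall algebras and Coulomb branches, arXiv:2605.19487.

Kapranov, M., O. Schiffmann, and E. Vasserot (2014), The spherical Hall algebra of $\operatorname{Spec}(\mathbb Z)$, in *Homological Mirror Symmetry and Tropical Geometry*, Springer.

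Muthiah, D., and A. Weekes (2026), Coulomb branches, quantized zastavas, Kac polynomials, and shuffle algebras, arXiv:2607.24711.

Neguț, A. (2015), *Quantum Algebras and Cyclic Quiver Varieties*, Ph.D. thesis, Columbia University, arXiv:1504.06525.

Neguț, A. (2020), Quantum toroidal and shuffle algebras, *Adv. Math.*, 372, arXiv:1302.6202.

Neguț, A. (2023), Shuffle algebras for quivers and wheel conditions, *J. Reine Angew. Math.*, 795, arXiv:2108.08779.

Neguț, A., F. Sala, and O. Schiffmann (2025), Shuffle algebras for quivers as quantum groups, *Math. Ann.*, 391, arXiv:2111.00249.

Neguț, A., and A. Tsymbaliuk (2026), Scary wheels (and super shrubs), arXiv:2609.00726.

Tsvelikhovskiy, B. (2019), On Poincaré polynomials of shuffle algebra representations, arXiv:1911.11115.
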